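\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\W{\mathbb W}
\newcommand\vd{\mathrm d}
\newcommand\e{\mathrm e}
\newcommand\eps{\varepsilon}
\newcommand\trho{\tilde\rho}
\newcommand\sK{\mathscr K}
\newcommand\sB{\mathscr B}
\newcommand\sD{\mathscr D}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}
\allowdisplaybreaks

\begin{document}

\title{\bf\Large The HSI and WS inequalities\\ on Riemannian manifolds of bounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $\mu=\e^{-V}\vol$ be a probability measure on a complete Riemannian manifold with $\Ric+\Hess V\ge K>0$. We prove the Entropy/Stein-discrepancy/Information (HSI) inequality, and bound the Wasserstein distance by the Stein discrepancy, under the sole additional assumption of bounded sectional curvature. This removes all conditions on derivatives of the curvature and on third derivatives of $V$ from results of Cheng, Thalmaier and Wang. We also show that neither the upper nor the lower bound on the sectional curvature can be dropped. In particular, the Bakry--\'Emery condition alone does not imply an HSI inequality on manifolds.
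\end{abstract}

\section{Introduction}

For the standard Gaussian measure on $\R^n$, the log-Sobolev inequality bounds the relative entropy $H$ by half the Fisher information $I$. Ledoux, Nourdin and Peccati \cite{LNP} discovered that the Stein discrepancy $S$ turns this linear bound into a logarithmic one, and that it also controls the quadratic Wasserstein distance:
\begin{equation}\label{gauss}
H\le \frac12S^2\log\Big(1+\frac I{S^2}\Big),\qquad \W_2\le S.
\end{equation}
These are the HSI and WS inequalities. Our purpose is to find out which curvature bounds they require on a manifold.

Let $M$ be a complete connected $n$-dimensional Riemannian manifold with distance $\rho$. Let $V\in C^2(M)$ be such that $\mu=\e^{-V}\vol$ has mass one, and put $L=\Delta-\nabla V$ and $\Ric_V=\Ric+\Hess V$. To a probability measure $\nu=h\mu$ we associate
\begin{enumerate}[1.]
\item the relative entropy $H=\int h\log h\,\vd\mu$;
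\item the Fisher information $I=4\int|\nabla\sqrt h|^2\,\vd\mu$, taken to be $\infty$ unless $\sqrt h\in W^{1,2}(\mu)$;
\item the Stein discrepancy $S=\inf_\tau\|\tau-\id\|_{L^2(\nu)}$, where $\tau$ runs over the Stein kernels of $\nu$, that is, the locally $\nu$-integrable $2$-tensors with
\[
\int\langle\nabla V,\nabla F\rangle\,\vd\nu=\int\langle\tau,\Hess F\rangle\,\vd\nu,\qquad F\in C_0^\infty(M).
\]
\end{enumerate}
Tensors carry the Hilbert--Schmidt norm, and no sign condition is imposed on $\tau$. By the Riesz representation theorem, $S$ is the best constant in
\begin{equation}\label{stein}
\Big|\int LF\,\vd\nu\Big|\le S\,\|\Hess F\|_{L^2(\nu)},\qquad F\in C_0^\infty(M),
\end{equation}
and the infimum is attained when it is finite. By mollification, compactly supported $C^{1,1}$ test functions are allowed as well.

The condition $\Ric_V\ge K>0$ gives the Poincar\'e inequality with constant $1/K$ and
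\begin{equation}\label{LS}
H\le \frac{I}{2K},\qquad \W_2(\nu,\mu)^2\le\frac{2H}K,
\end{equation}
see \cite{BGL,OV}. Cheng, Thalmaier and Wang \cite{CTW} extended \eqref{gauss} to this setting under two further assumptions on the curvature tensor $R$ and on $V$:
\[
\|R\|_\infty<\infty,\qquad \beta:=\|\nabla\Ric_V^\sharp+\vd^*R+R(\nabla V)\|_\infty<\infty .
\]
Their estimates in \cite[Section 3.2]{CTW} yield
\begin{equation}\label{old}
H\le nS^2\Big[\log\Big(1+\frac I{KS^2}\Big)+\Big(\frac{\|R\|_\infty}K+\frac\beta{K^{3/2}}\Big)^2\Big].
\end{equation}
In \cite[Section 3.3]{CTW} the tensor defining $\beta$ may be unbounded, but it has to be dominated by a power less than one of the pointwise lower bound of $\Ric_V$. Third-order quantities also enter the $\Gamma_3$ criterion of \cite{LNP} and the Hessian estimates behind the extension \cite{CTW2} to manifolds with boundary. Our main result says that no such quantity is needed.

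\begin{theorem}[HSI and WS inequalities]\label{main}
Assume that $\Ric_V\ge K>0$ and $|\Sect|\le\kappa$. There is a constant $C_n$, depending only on $n$, such that every probability measure $\nu=h\mu$ with $0<S<\infty$ satisfies
\begin{align}
H&\le C_nS^2\Big[\log\Big(1+\frac I{KS^2}\Big)+\frac{\kappa^2}{K^2}\Big],\label{HSI}\\
\W_2(\nu,\mu)&\le \frac{C_n}{\sqrt K}\Big(1+\frac\kappa K\Big)S.\label{WS}
\end{align}
\end{theorem}

Since $|\Sect|\le\|R\|_\infty$, inequality \eqref{HSI} is \eqref{old} with $\beta$ deleted, up to the dimensional constant. In view of \eqref{LS} one would like to delete $\kappa$ too. This is impossible, even if one of the two bounds on the sectional curvature is kept.

\begin{theorem}[Necessity of both curvature bounds]\label{counter}\
\begin{enumerate}[\rm(i)]
\item Let $n\ge2$, $K,\kappa>0$ and $\eta\in(0,1)$. There are $M,V,\nu$ with $-\kappa\le\Sect\le0$ and $\Ric_V\ge K$ such that $0<I<\infty$ and
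\[
H\ge(1-\eta)\max\Big\{\frac I{2K},\ \frac{(n-1)\kappa}{2K}\,S^2\Big\}.
\]
\item There is a sequence of smooth metrics on $\mathbb S^2$ with $\Sect\ge1$, constant $V$, and measures $\nu$ with smooth positive densities, along which $S\to0$ and $S^2\log(1+I/S^2)\to0$, while $H$ and $\W_2(\nu,\mu)$ stay bounded away from zero.
\end{enumerate}
\end{theorem}

Letting $\kappa\to\infty$ in (i), we see that $\Ric_V\ge K$ implies no inequality $H\le S^2\Phi(I/(KS^2))$ with $\Phi(r)=o(r)$ at infinity. Part (i) also shows that the curvature term in \eqref{HSI} must grow at least linearly in $\kappa/K$. We do not determine its optimal exponent between $1$ and $2$, and we do not track $C_n$. When $\beta$ is small, the explicit constants of \cite{CTW} remain preferable.

The proofs in \cite{LNP,CTW} rest on pointwise Hessian estimates for the heat semigroup, and this is where $\beta$ comes from. We test \eqref{stein} instead on the infimal convolution of a semiconvex function that solves a variational problem. The regularity of such convolutions goes back to Lasry and Lions \cite{LL}; see \cite{AF} for manifolds. The variational problem is modelled on the duals of barycentric transport \cite{GJ,GNT} and of unbalanced transport \cite{LMS}, and we use the Jacobian calculus of \cite{CMS}. The main new step is a covering argument, Lemma \ref{uphill}, which controls the drift where the semiconvexity constraint is nearly active. The dense cone points behind Theorem \ref{counter}(ii) were used in \cite{DN} to disprove Calder\'on--Zygmund estimates.

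Section 2 contains the Hessian estimate for infimal convolutions and its first applications. Section 3 shows that $S$ controls the oscillation of $h$ below the scale of the curvature. Theorems \ref{main} and \ref{counter} are proved in Sections 4 and 5.

\section{Hessian estimate of $Q_t$}

Put $\theta=1/100$. We shall choose a small $\eps>0$ depending on $n$, and then a small $\kappa_0>0$ depending on $n$ and $\eps$. Multiplying the metric by a constant leaves $H$, $S$, $I/K$, $K\W_2^2$ and $\kappa/K$ unchanged. After replacing $\kappa$ by $\max\{\kappa,K\}$, we may thus assume in Sections 2--4 that
\[
0<K\le\kappa=\kappa_0,\qquad S<\infty.
\]
The letters $C,c$ denote positive constants depending only on $n$. Hessian bounds for non-smooth functions are understood along geodesics.

\subsection{Comparison estimates}

No bound on the injectivity radius is available, so we work on lifts, as in \cite{CGT}. For $m\in M$, let $\tilde M_m$ be the ball $\{|y|<100\}$ of $T_mM$ with the metric pulled back by $\exp_m$, and let $\trho$ be its distance. Functions and sets are lifted without change of notation. For small $\kappa$, any two points $x,y\in\tilde M_m$ are joined in $\tilde M_m$ by a unique geodesic $[x,y]_s$, $0\le s\le1$. Moreover, $\trho^2$ is smooth, and the standard Jacobi field estimates \cite{Ka} give
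\begin{gather}
\Big|\frac{\vd^2}{\vd s^2}\frac{\trho(x_s,y_s)^2}2-|\xi-\eta|^2\Big|\le C\kappa\,(|\xi|^2+|\eta|^2),\label{secvar}\\
0.9\,s\,\trho(y,y')\le\trho([x,y]_s,[x,y']_s)\le1.1\,s\,\trho(y,y').\label{bilip}
\end{gather}
Here $x_s,y_s$ are geodesics with velocities $\xi,\eta$, compared by parallel transport. Since $\Hess V\ge-n\kappa$, we also have
\begin{equation}\label{Vconv}
\begin{gathered}
V([x,y]_s)\le(1-s)V(x)+sV(y)+1,\\
\langle\nabla V(x),\xi\rangle\ge V(x)-V(\exp_x(-\xi))-\tfrac14,\qquad|\xi|\le3.
\end{gathered}
\end{equation}
On $M$ itself, the Hessian comparison theorem gives
\begin{equation}\label{hesscomp}
\Hess\sqrt{1+\rho(m,\cdot)^2}\le1+\sqrt\kappa .
\end{equation}
We write
\[
\Omega(y,r,v)=\bar B(y,r)\cap\{V\le v\},\qquad \delta(x)=V(x)-\min_{\bar B(x,1)}V .
\]

\begin{lemma}\label{geom}\
\begin{enumerate}[\rm(i)]
\item If $V(y)\le v-1$, $0<r\le6$ and $A\ge1$, then
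\[
\vol\Omega(y,Ar,v+A)\le(3A^2)^n\e^{6n\sqrt\kappa A}\vol\Omega(y,r,v).
\]
\item The function $V$ attains its minimum at a point $o$. With $\rho_o=\rho(o,\cdot)$,
\[
V-V(o)\ge\rho_o-C/K,\qquad V-V(o)+\rho_o\le C(1+\delta^2)/K.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Contract towards $y$ along minimizing geodesics with ratio $s=1/(3A^2)$. On the image of the first set, $V\le v-1+s(A+1+18n\kappa A^2)\le v$. Off the cut locus the contraction is injective, and by Bishop's theorem its Jacobian is at least $s^n\e^{-6n\sqrt\kappa A}$.

(ii) On a minimizing unit speed segment $\gamma$ we have $\int\Ric(\dot\gamma,\dot\gamma)\le C$. This follows from $|\Ric|\le C$ and the second variation formula, with a cutoff that is linear on the two end pieces of length one. Hence $v=V\circ\gamma$ satisfies
\[
v'(t)\ge v'(s)+K(t-s)-C,\qquad s\le t.
\]
So $V$ has a minimum point $o$, and $V-V(o)\ge K\rho_o^2/2-C\rho_o$. This gives the first bound.

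The second bound is clear if $\rho_o(x)\le1$. Otherwise let $\gamma$ go from $o$ to $x$ and put $l=\rho_o(x)$. For $0\le s\le l-1$,
\[
\delta(x)\ge v(l)-v(l-1)\ge v'(s)+K(l-1-s)-C.
\]
Taking $s=0$ gives $l\le1+(\delta(x)+C)/K$. Integrating in $s$ gives $V(x)-V(o)\le l(\delta(x)+C)$.
\end{proof}

\subsection{Infimal convolutions as test functions}

Let $\sK$ be the set of continuous functions $g\ge0$ with $\Hess g\ge-(1-\eps)$. It is convex and stable under finite maxima. Define
\[
Q_tg(x)=\inf_{y\in M}\Big\{g(y)+\frac{\rho(x,y)^2}{2t}\Big\},\qquad \zeta(s)=\int_0^s(4-r)_+\,\vd r .
\]

\begin{lemma}\label{LL}
Let $g\in\sK$ and $1/2\le t\le1$. On the open set $\{Q_tg<5\}$, the function $Q_tg$ is $C^{1,1}$ and
\[
-\frac1{1-t+\eps}\le\Hess Q_tg\le3,\qquad t|\nabla Q_tg|^2\le2Q_tg .
\]
For $x$ in this set, the only minimizing geodesic from $x$ to a minimizer is $s\mapsto\exp_x(-s\nabla Q_tg(x))$, $0\le s\le t$. In particular, $\zeta(Q_1g)$ is $C^{1,1}$ on $M$, with bounded gradient and Hessian.
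\end{lemma}

\begin{proof}
Minimizers lie within distance $\sqrt{10}$, so near $x_0$ the infimum can be computed in $\tilde M_{x_0}$. The upper bound then follows from \eqref{secvar}. Along a pair of geodesics, the second derivative of $g(y)+\trho(x,y)^2/(2t)$ is at least
\[
\frac{|\xi-\eta|^2}t-(1-\eps)|\eta|^2-C\kappa(|\xi|^2+|\eta|^2)\ge-\frac{|\xi|^2}{1-t+\eps}.
\]
Indeed, for $\kappa=0$ the minimum in $\eta$ is $-|\xi|^2/(1-t+\frac\eps{1-\eps})$. Joining two nearby points, and also their minimizers, by geodesics gives the lower bound. A function that is both semiconvex and semiconcave is $C^{1,1}$. The remaining claims follow by first variation.
\end{proof}

\begin{lemma}\label{tail}
If $\phi$ is $\frac14$-Lipschitz and $\Hess\phi\le\frac13$, then
\[
\int\min\{(V-\phi)_+,\delta\}^2\,\vd\nu\le C\big(S^2+\nu(V>\phi)\big).
\]
\end{lemma}

\begin{proof}
The function $W=V-\phi$ has compact sublevel sets, and $\Hess W\ge-1/2$. Let $u_v=Q_1(W-v)_+$, which is positive exactly where $W>v$. On $A_v=\{0<u_v<4\}$, the minimizer lies within distance $3$ and in $\{W\le v+4\}$. By \eqref{Vconv},
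\begin{equation}\label{drift}
\langle\nabla V,\nabla u_v\rangle\ge W-v-5\quad\text{on }A_v .
\end{equation}
Testing an optimal Stein kernel $\tau$ on the compactly supported function $\zeta(u_v)-8$, we get
\begin{equation}\label{slice}
\int_{A_v}(4-u_v)(W-v)\,\vd\nu\le C\int_{A_v}(1+|\tau-\id|)\,\vd\nu .
\end{equation}

Fix $x$ with $W(x)>0$. The set $\{v>0:x\in A_v\}$ is an interval $(W-d,W)$, where $d=d(x)$; we put $d=0$ on $\{W\le0\}$. Using a minimum point of $V$ on $\bar B(x,1)$ as a competitor shows that $d\ge\min\{W_+,\delta\}$.

Let $m$ be a minimizer for $u_{W-d}(x)\le4$. Use the point at fraction $s$ of a minimizing geodesic from $x$ to $m$ as a competitor. Since $\frac14s(1-s)+\frac12s^2\le\frac12s$, we find $u_{W-sd}(x)\le4s$. Hence, if $d_R$ denotes the length of $(W-d,W)\cap(0,R)$,
\[
\int_0^R\mathbf 1_{A_v}(4-u_v)(W-v)\,\vd v\ge\int_0^{d_R}\frac{4s(d-s)}d\,\vd s\ge\frac23d_R^2 .
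\]
Integrating \eqref{slice} over $v\in(0,R)$ and applying the Cauchy--Schwarz inequality gives $\int d_R^2\,\vd\nu\le C(S^2+\nu(W>0))$. Now let $R\to\infty$.
\end{proof}

\begin{lemma}\label{extend}
Let $F\in C^{1,1}(M)$ with $F,\nabla F,\Hess F$ bounded and $(LF)_+\in L^1(\nu)$. Then
$-\int LF\,\vd\nu\le S\|\Hess F\|_{L^2(\nu)}$.
\end{lemma}

\begin{proof}
We may assume $F\le0$. Take $\phi=0$ in the preceding proof and put $\chi_v=1-\zeta(u_v)/8$. This function has compact support and equals $1$ on $\{V\le v\}$. By \eqref{drift}, $-L(\chi_vF)\ge-\chi_vLF-C_F\mathbf 1_{\{V>v\}}$ with $C_F$ independent of $v$. Apply \eqref{stein} to $\chi_vF$, let $v\to\infty$ and use Fatou's lemma.
\end{proof}

\section{A Hellinger estimate at the scale of the curvature}

The main result of this section is the following.

\begin{theorem}\label{local}
If $h\ge1/2$, there is a $3$-Lipschitz function $w\colon M\to[0,4]$ such that
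\[
\int\Big\{\big(\sqrt{wh}-1\big)^2+|\nabla w|^2\Big\}\,\vd\mu\le CS^2 .
\]
\end{theorem}

Until $\eps$ is fixed at the end of the section, the constants $C,c$ do not depend on it.

\subsection{The variational problem}

Let $g$ maximize
\[
\int\zeta(Q_1g)\,\vd\nu-\int g\,\vd\mu
\]
over $\sK$. A maximizer exists. Indeed, a maximizing sequence is bounded in $L^1(\mu)$, hence locally bounded because $\Delta g\ge-n$, hence locally equi-Lipschitz by semiconvexity. The Arzel\`a--Ascoli theorem and Fatou's lemma then apply. Put
\[
f=Q_1g,\qquad U=\{f<4\},\qquad w=(4-f)_+,\qquad\sigma=w\nu .
\]
By Lemma \ref{LL}, $w$ is $3$-Lipschitz. On $U$ define $T_sx=\exp_x(-s\nabla f(x))$ and $T=T_1$, and let $J_s=\e^{V-V\circ T_s}|\det \vd T_s|$ be the Jacobian of $T_s$ with respect to $\mu$.

Call a continuous function $\phi\ge0$ \emph{admissible} if $g+s\phi\in\sK$ for some $s>0$. For instance, $(\ell-g)_+$ is admissible whenever $\Hess\ell\ge-(1-\eps)$. By uniqueness of the minimizer, the right derivative of $Q_1(g+s\phi)(x)$ at $s=0$ equals $\phi(Tx)$ for $x\in U$. Maximality and Fatou's lemma give
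\begin{equation}\label{var}
\int\phi\circ T\,\vd\sigma\le\int\phi\,\vd\mu .
\end{equation}
Finite maxima of admissible functions are admissible. By Lindel\"of's theorem and monotone convergence, \eqref{var} therefore holds for the supremum of any family of admissible functions.

For $x\in U$ and $m=Tx$, lift the geodesic from $m$ to $x$ to $\tilde M_m$, and call its endpoint $x$ again. On $\tilde M_m$ set
\[
q_x(y)=g(y)+\tfrac12\trho(x,y)^2-f(x),\qquad \ell_x(y)=f(x)-\tfrac12\trho(x,y)^2+\eps|y|^2 .
\]
Then $q_x\ge q_x(0)=0$, $g-\ell_x=q_x-\eps|y|^2$ and $\Hess\ell_x\ge-1+\frac32\eps$. Let
\[
\Gamma_x=\{y:\ |y|\le20,\ q_x(y)<2\eps|y|^2\}.
\]
For $|y|\ge6$ we have $q_x(y)\ge\frac12(6-\sqrt8)^2-4>1$, so $\Gamma_x\subset\{0<|y|\le6\}$. Let $\sB$ be the set of $x\in U$ for which $0$ lies in the closure of $\Gamma_x$, and let $G=U\setminus\sB$.

\begin{lemma}\label{dich}
We have $wh\le J_1$ a.e.\ on $G$, and $-\Delta f\ge\frac1{5\eps}-3n$ a.e.\ on $\sB$. Moreover, $\sigma(M)\ge1$.
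\end{lemma}

\begin{proof}
The set $G$ is the union of the relatively closed sets $G_k$ on which $q_x(y)\ge2\eps|y|^2$ for $|y|\le1/k$. Let $A\subset G_k$ be compact and $s>0$ small. For $x\in A$ and $|y|\le1/k$,
\[
(\ell_x+s-g)_+\le(s-\eps|y|^2)_+ ,
\]
with equality at $y=0$. Projected to $M$ and extended by zero, the left side is admissible. Apply \eqref{var} to the supremum over $x\in A$, divide by $s$ and let $s\to0$. This gives $\sigma(A)\le\mu(TA)\le\int_AJ_1\,\vd\mu$, and the first claim follows.

Let $f$ be twice differentiable at $x\in\sB$. Take $y_k=s_k\eta_k\in\Gamma_x$ with $s_k\downarrow0$ and unit vectors $\eta_k\to\eta$. Transport these vectors to $x$ and put $x_k=\exp_x(4\eps s_k\eta_k)$. Then
\[
f(x_k)\le f(x)+2\eps s_k^2+\tfrac12\trho(x_k,y_k)^2-\tfrac12\trho(x,y_k)^2 .
\]
Expanding to second order with \eqref{secvar} gives $16\eps^2\Hess f(\eta,\eta)\le4\eps+(1-4\eps)^2-1+C\kappa$. Thus $\Hess f(\eta,\eta)\le-1/(5\eps)$. Since $\Hess f\le3$, the second claim follows.

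Almost everywhere on $\{g=0\}$ we have $f=0$, $\nabla f=0$, $\Hess f=0$, $J_1=1$ and $wh\ge2$. By the first two claims this set is null. Compare $g$ with $(g-s)_+\in\sK$, using $Q_1(g-s)_+\ge(f-s)_+$:
\[
\int\big\{\zeta(f)-\zeta((f-s)_+)\big\}\,\vd\nu\ge\int\min\{g,s\}\,\vd\mu .
\]
Dividing by $s$ and letting $s\to0$ yields $\sigma(M)\ge1$.
\end{proof}

We recall the Jacobian calculus along the geodesic $\gamma_s=T_sx$, at a point $x\in U$ where $f$ is twice differentiable; see \cite{CMS} and \cite[Chapter 14]{Vi}. In a parallel frame, the Jacobi matrix $\mathsf J_s=\vd T_s(x)$ is invertible for $s<1$. The symmetric matrix $\mathsf U_s=\mathsf J_s'\mathsf J_s^{-1}$ satisfies
\begin{gather}
\mathsf U_s'=-\mathsf U_s^2-R(\cdot,\dot\gamma)\dot\gamma,\qquad \mathsf U_0=-\Hess f,\label{ric}\\
(\log J_s)''=-|\mathsf U_s|^2-\Ric_V(\dot\gamma,\dot\gamma),\qquad(\log J_s)'|_{s=0}=-Lf.\label{jac}
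\end{gather}

Put $f_\theta=Q_{1-\theta}g$, so that $f=Q_\theta f_\theta$. On $\{f_\theta<5\}$ let $\Pi(a)=\exp_a(-(1-\theta)\nabla f_\theta(a))$ be the minimizer map. For $x\in U$ we have $f_\theta(T_\theta x)<4$ and $\nabla f_\theta(T_\theta x)=-\dot\gamma_\theta$. Hence $T_\theta$ is injective, $\Pi\circ T_\theta=T$, and $\Hess f_\theta(T_\theta x)=-\mathsf U_\theta$ wherever both sides exist. Define
\[
G^*=\{x\in G:\ |\Hess f(x)|\le1\},\qquad E=M\setminus T_\theta(G^*).
\]
By \eqref{ric},
\begin{equation}\label{offE}
\Hess f_\theta\ge-2\quad\text{a.e.\ on }M\setminus E .
\end{equation}

\subsection{The drift on $\sB$}

On $\sB$ the term $-\Delta f$ is large, but the drift could cancel this gain if $T$ increased $V$ by a large amount. The next lemma shows that this is rare.

\begin{lemma}\label{uphill}
For every $N\ge100$,
\[
\int_\sB(V\circ T-V)_+\,\vd\sigma\le N\sigma(\sB)+C\e^{-N/16}\mu(E).
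\]
\end{lemma}

To prove it, we first show that a point of $\Gamma_x$ forces $E$ to contain a large set on which $V$ is low. We average over segments, in the spirit of \cite{CC}. Given $x\in U$, write $m=Tx$ and $Z=V-V(x)$.

\begin{lemma}\label{energy}
Let $x\in U$, $y_0\in\Gamma_x$, $r=|y_0|$ and $A\ge25$. Assume that $Z(m)\le8A$ and $Z(y_0)\le8A$. Then there is a set $E'\subset E\cap\{f_\theta<5\}\cap\{Z\le A/2-1\}$ such that
\[
\Pi(E')\subset\bar B(m,3r),\qquad\vol E'\ge c\vol\Omega(m,r,V(x)+9A).
\]
\end{lemma}

\begin{proof}
In $\tilde M_m$ let $a_0=[x,0]_\theta$, $a_1=[x,y_0]_\theta$ and
\[
F(a)=f_\theta(a)+\frac{\trho(x,a)^2}{2\theta}-f(x).
\]
Then $F\ge F(a_0)=0$. Using $y_0$ as a competitor for $f_\theta(a)$ bounds $F$ by a smooth function. That function has Hessian at most $2/\theta$ and takes its minimum value $q_x(y_0)$ at $a_1$. Hence
\begin{equation}\label{Fup}
F(a)\le2\eps r^2+\trho(a,a_1)^2/\theta .
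\end{equation}
Let $O$ be the ball of radius $1.2\,\theta r$ about $a_1$. It contains $a_0$ by \eqref{bilip}. On $O$ we have $F<1$, so $f_\theta<5$. By Lemma \ref{LL} and \eqref{offE},
\[
\Hess F\ge\frac{1-C\kappa}\theta-\frac1{\theta+\eps}\ge0\ \text{ on }O,\qquad \Hess F\ge\frac1{2\theta}\ \text{ a.e.\ on }O\setminus E .
\]

For $y\in\tilde\Omega:=\{|y|\le7r,\ Z\le9A\}$ put
\[
a(y)=\big[x,[y_0,y]_{1/200}\big]_\theta,\qquad b_s(y)=[a_0,a(y)]_s\in O .
\]
By \eqref{bilip}, $\trho(a(y),a_1)\le\theta r/20$ and $\trho(a(y),a_0)\ge0.85\,\theta r$. Thus \eqref{Fup} and Taylor's formula give, for a.e.\ $y\in\tilde\Omega$,
\[
\frac{\theta r^2}{350}\ge F(a(y))\ge0.36\,\theta r^2\int_0^1(1-s)\mathbf 1_{\{b_s(y)\notin E\}}\,\vd s .
\]
By Fubini's theorem there is $s\in[\frac14,\frac12]$ such that $b_s(y)\in E$ for at least half of the volume of $\tilde\Omega$. The map $b_s$ is bi-Lipschitz with absolute constants. So $\tilde E=b_s(\tilde\Omega)\cap E$ has volume at least $c\vol\tilde\Omega$. Three applications of \eqref{Vconv} give $Z\le\theta(9A+1)+2\le A/2-1$ on $\tilde E$.

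Let $E'=\exp_m\tilde E$. The differential of $\Pi$ is $\id-(1-\theta)\Hess f_\theta$ up to an error $C\kappa$. Hence the lift of $\Pi$ is $(1.1/\theta)$-Lipschitz on $O$. It sends $a_0$ to $0$, so it maps $O$ into $\{|y|\le3r\}$. This proves $\Pi(E')\subset\bar B(m,3r)$.

It remains to count sheets. Let $k$ be the maximal multiplicity of $\exp_m$ on $O$, attained over a point $a\in M$. The $k$ lifts of the geodesic from $a$ to $\Pi(a)$ end at $k$ distinct points of $\{|y|\le3r\}$. Every point of $\bar B(m,r)$ is within distance $4r$ of $\Pi(a)$, so by path lifting it has at least $k$ lifts in $\{|y|\le7r\}$. Therefore
\[
\vol E'\ge k^{-1}\vol\tilde E\ge ck^{-1}\vol\tilde\Omega\ge c\vol\Omega(m,r,V(x)+9A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{uphill}]
\emph{Step 1: admissible perturbations.} Fix $x\in\sB$ with $Z(m)\ge N$. We construct an admissible function $\phi^x$ with $\phi^x(m)\ge Z(m)/2$ and the following property. If $\phi^x(y)>0$, then
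\begin{equation}\label{supp}
\begin{gathered}
Z(y)\ge Z(m)/4,\qquad\phi^x(y)\le Z(y)^4,\\
\rho(m,y)<4Z(y)|y_0|\ \text{ for some }y_0\in\Gamma_x\text{ with }Z(y_0)\le8Z(y).
\end{gathered}
\end{equation}

For $A>Z(m)$ let $r(A)=\sup\{|y|:y\in\Gamma_x,\ Z(y)\le A\}$. Since $x\in\sB$, we have $0<r(A)\le6$. Define on $M$
\[
\ell(y)=\max\Big\{-\tfrac12\sqrt{1+\rho(m,y)^2},\ \ \sup\big\{\ell_x(\tilde y):|\tilde y|\le20,\ \exp_m\tilde y=y\big\}\Big\}.
\]
Lifts with $|\tilde y|\ge19$ do not contribute, because $\ell_x<-100$ there. Together with \eqref{hesscomp}, this shows $\Hess\ell\ge-1+\frac32\eps$ on $M$. The function $p=g-\ell$ satisfies $p(m)\le0$. Distinguishing lifts inside and outside $\Gamma_x$, we get
\begin{equation}\label{plow}
p\ge\min\big\{\tfrac12\rho(m,\cdot),\ \eps\rho(m,\cdot)^2-2\eps r(A)^2\big\}\quad\text{on }\{Z\le A\}.
\end{equation}

Set $A_0=Z(m)/2$. Given $A_i$, put $r_i=2r(4A_i)$, and let $A_{i+1}$ be the first of $2A_i,4A_i,8A_i,\dots$ for which $r(4A_{i+1})>r_i$. If there is none, put $A_{i+1}=\infty$ and stop. Since $r_{i+1}>2r_i$, the process stops after finitely many steps. By construction $r(2A_{i+1})\le r_i$. Define
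\[
\psi_i=Z-A_i-\frac p{\eps r_i^2},\qquad\phi^x=\max_i\ 8^i(\psi_i)_+\mathbf 1_{\{Z\le2A_{i+1}\}} .
\]
Each $(\psi_i)_+$ is admissible, because $\Hess(\ell+\eps r_i^2Z)\ge-1+\frac32\eps-144\eps n\kappa\ge-(1-\eps)$. By \eqref{plow},
\begin{equation}\label{psiup}
\psi_i\le Z-A_i+2\le Z\quad\text{on }\{Z\le2A_{i+1}\}.
\end{equation}

The truncations do not affect admissibility. Indeed, consider a point where $Z=2A_{i+1}$. If $\psi_i<0$ there, the $i$th term vanishes nearby. Otherwise $p\le\eps r_i^2Z$, so $\psi_{i+1}\ge Z/4$ and $8^{i+1}\psi_{i+1}>8^i\psi_i$. Thus $\phi^x$ is locally the maximum of some of the finitely many functions $8^i(\psi_i)_+$, and it is admissible. Also $\phi^x(m)\ge\psi_0(m)\ge Z(m)/2$.

Suppose that $\phi^x(y)>0$ is attained at the index $i$. By \eqref{psiup}, $Z(y)\ge A_i/2\ge Z(m)/4$. Since $2^i\le A_i/A_0\le Z(y)$, we get $\phi^x(y)\le Z(y)^4$. Finally $p(y)<\eps r_i^2Z(y)$, so \eqref{plow} gives $\rho(m,y)\le Z(y)r_i\le2Z(y)\,r(8Z(y))$. This proves \eqref{supp}.

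\emph{Step 2: covering.} For integers $v$ and $A\ge N/4$, let $Y_{v,A}$ be the set of $y$ with $V(y)\in(v-1,v]$ such that $\phi^x(y)>0$ and $V(y)-V(x)\in(A-1,A]$ for some $x$ as in Step 1. Such an $x$ satisfies $|V(x)-v+A|<1$.

By \eqref{supp}, $Y_{v,A}$ is covered by balls $B(m,4Ar)$ with $r=|y_0|$, where $(x,y_0,A)$ satisfies the assumptions of Lemma \ref{energy}. Vitali's lemma provides a disjoint subfamily whose fivefold enlargements cover $Y_{v,A}$. For each selected ball, Lemmas \ref{geom}(i) and \ref{energy} give
\[
\vol\big(Y_{v,A}\cap B(m,20Ar)\big)\le C\e^{A/8}\vol\Omega(m,r,V(x)+9A)\le C\e^{A/8}\vol E' .
\]
The sets $E'$ lie in $E\cap\{V\le v-A/2\}$. They are disjoint, since $\Pi$ maps them into disjoint balls. Hence
\[
\sum_v\mu(Y_{v,A})\le C\e^{A/8}\sum_v\e^{-v}\vol\big(E\cap\{V\le v-A/2\}\big)\le C\e^{-3A/8}\mu(E).
\]
Applying \eqref{var} to $\sup_x\phi^x$, we conclude that
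\[
\int_{\sB\cap\{V\circ T-V\ge N\}}(V\circ T-V)\,\vd\sigma\le2\sum_{A\ge N/4}A^4\sum_v\mu(Y_{v,A})\le C\e^{-N/16}\mu(E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $\mathcal R=\int_0^\theta|\mathsf U_s|^2\,\vd s$. Since $|\mathsf U_0|\le C/\eps$, equation \eqref{ric} gives $|\mathsf U_s|\ge\frac12|\mathsf U_0|-C\kappa|\nabla f|^2$ for $s\le c\eps$. Thus
\begin{equation}\label{rem}
|\Hess f|^2\le C\eps^{-1}\mathcal R+C\kappa|\nabla f|^2\quad\text{a.e.\ on }U .
\end{equation}
In particular, $\mathcal R\ge c\eps$ a.e.\ on $G\setminus G^*$. By \eqref{jac}, $\log J_s$ is concave in $s$. As $J_1\ge wh$ a.e.\ on $G$, we have there
\begin{equation}\label{two}
-Lf\ge\log(wh),\qquad -Lf\ge\mathcal R+\frac1{1-\theta}\log\frac{wh}{J_\theta}.
\end{equation}
On $\sB$, Lemma \ref{dich} and \eqref{Vconv} give
\begin{equation}\label{onB}
-Lf\ge\frac1{5\eps}-3n-1-(V\circ T-V).
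\end{equation}
The function $F=\zeta(f)$ satisfies $-LF=(-wLf+|\nabla f|^2)\mathbf 1_U$ a.e. By \eqref{two}, \eqref{onB} and Lemma \ref{uphill}, $(LF)_+\in L^1(\nu)$, so Lemma \ref{extend} applies to $F$. In particular,
\[
\sD:=2\sigma(\sB)-\int_GLf\,\vd\sigma<\infty .
\]

Integrate \eqref{two} against $\sigma=wh\mu$ over $G$. We use the inequality $a\log(a/b)\ge(\sqrt a-\sqrt b)^2+a-b$, together with $\sigma(G)\ge1-\sigma(\sB)$ and $\int_GJ_\theta\,\vd\mu=\mu(T_\theta G)$. The result is
\begin{align}
\sD&\ge\int\big(\sqrt{wh}-1\big)^2\,\vd\mu,\label{D1}\\
\sD&\ge\int_G\mathcal R\,\vd\sigma+\int_G\big(\sqrt{wh}-\sqrt{J_\theta}\big)^2\,\vd\mu+\mu(M\setminus T_\theta G).\label{D2}
\end{align}
Since $J_\theta\le2(\sqrt{wh}-\sqrt{J_\theta})^2+2wh$, it follows from \eqref{D2} that
\[
\mu(E)=\mu(M\setminus T_\theta G)+\int_{G\setminus G^*}J_\theta\,\vd\mu\le C\eps^{-1}\sD .
\]
Combining this with \eqref{onB} and Lemma \ref{uphill} for $N=\eps^{-1/2}$, we obtain
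\[
-\int_ULf\,\vd\sigma\ge\Big(1-\frac C\eps\e^{-N/16}\Big)\sD+\Big(\frac1{5\eps}-3n-3-N\Big)\sigma(\sB)\ge\frac\sD2+\sigma(\sB),
\]
provided $\eps=\eps(n)$ is small. We now fix $\eps$ and $\kappa_0$.

Put $X=\frac12\sD+\sigma(\sB)+\int_U|\nabla f|^2\,\vd\nu$, so that $X\le-\int LF\,\vd\nu$. We have
\[
|\Hess F|^2\le C\big(w|\Hess f|^2+|\nabla f|^2\big)\mathbf 1_U .
\]
Using \eqref{rem} and \eqref{D2} on $G$, and Lemma \ref{LL} on $\sB$, we get $\|\Hess F\|^2_{L^2(\nu)}\le CX$. Lemma \ref{extend} now gives $X\le CS\sqrt X$, that is, $X\le CS^2$. The theorem follows from \eqref{D1} and $\mu\le2\nu$.
\end{proof}

\section{The HSI inequality and the WS inequality}

From now on $\nu=h\mu$ is arbitrary with $S<\infty$. We treat the moderate, large and bounded values of $h$ in turn.

\subsection{Moderate values of the density}

For $\lambda\ge2$ let $h_\lambda=1+(h-1)/\lambda$. Since $h_\lambda\ge\max\{1/2,h/\lambda\}$, it follows from \eqref{stein} that $h_\lambda\mu$ has Stein discrepancy at most $S/\sqrt\lambda$. Theorem \ref{local} provides $w_\lambda$ with
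\begin{equation}\label{level}
\int\Big\{\big(\sqrt{w_\lambda h_\lambda}-1\big)^2+|\nabla w_\lambda|^2\Big\}\,\vd\mu\le CS^2/\lambda .
\end{equation}

\begin{lemma}\label{levels}
There is $\lambda_0=\lambda_0(n)\ge2$ such that, for $\lambda\ge\lambda_0$,
\[
\nu\big(w_\lambda>\tfrac18,\ h\ge32\lambda\big)\le CS^2,\qquad
\mu\big(w_\lambda\le\tfrac14\big)+\mu(h\ge32\lambda)\le\frac{CS^2}\lambda\Big(1+\frac1{K\log\lambda}\Big).
\]
\end{lemma}

\begin{proof}
On the first set, $(\sqrt{w_\lambda h_\lambda}-1)^2\ge h/(32\lambda)$. This gives the first bound, and it remains to estimate $\mu(w_\lambda\le1/4)$.

If $w_\lambda<1/2$, then $h>\lambda/2$ or $w_\lambda h_\lambda\le3/4$. Hence $\mu(w_\lambda<1/2)\le C(1+S^2)/\lambda$, which suffices when $S\ge1$. When $S<1$, this measure is at most $\lambda^{-1/2}$ for $\lambda\ge\lambda_0$. Jensen's inequality and the log-Sobolev inequality for $u=(1/2-w_\lambda)_+$ then give
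\[
\frac{\log\lambda}2\int u^2\,\vd\mu\le\operatorname{Ent}_\mu(u^2)\le\frac2K\int|\nabla w_\lambda|^2\,\vd\mu\le\frac{CS^2}{K\lambda}.\qedhere
\]
\end{proof}

Let $h_*=32\lambda_0$, $D=C_1/K$ and $\Lambda=\e^D\ge\lambda_0$, where the large constant $C_1=C_1(n)$ is fixed in Lemma \ref{top}. Summing over dyadic levels, we obtain
\begin{equation}\label{middle}
\int_{\{h_*<h\le128\Lambda\}}h\log h\,\vd\mu\le CS^2\sum_{1\le k\le CD}\Big(k+\frac1K\Big)\le\frac{CS^2}{K^2}.
\end{equation}

\subsection{Large values of the density}

Let $u=(\sqrt h-\sqrt{32\Lambda})_+$ and $P=\int u^2\,\vd\mu\le1$. Note that $h\le2u^2+64\Lambda$. Take a maximal $\frac1{200}$-separated set $\{x_i\}$ and put $B_i=B(x_i,\frac1{100})$. The balls $B(x_i,\frac1{50})$ have overlap at most $C$. Choose $C$-Lipschitz functions $\chi_i$, supported in $B_i$, with $\sum\chi_i^2=1$. Put
\[
\mathsf h_i=\chi_i^2u^2,\qquad\sigma_i=\mathsf h_i\mu,\qquad P_i=\sigma_i(M),
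\]
and discard the indices with $P_i=0$.

Let $y_i$ minimize $V$ on $\bar B_i$, and set $\Omega_i(v)=\Omega(y_i,\frac1{100},\max\{v,V(y_i)+1\})$. Its volume is positive, bounded, nondecreasing and right-continuous in $v$. We can therefore choose $v_i\in\R$ with
\begin{equation}\label{vi}
\Lambda\e^{-v_i}\vol\Omega_i(v_i)=P_i .
\end{equation}

\begin{lemma}\label{top}
If $C_1$ is large enough, then $P\le CS^2$ and $\sum_i\int(V-v_i)_+\,\vd\sigma_i\le CS^2/K$.
\end{lemma}

\begin{proof}
The constants $C_0,C_2,C_3\ge1$ below do not depend on $C_1$. Put $\phi_i=\frac14\sqrt{1+\rho(y_i,\cdot)^2}-\frac12$, which is negative on $B_i$. If $V>v+\phi_i$, then $V-v\in(k-1,k]$ and $\rho(y_i,\cdot)\le4k+2$ for some integer $k\ge0$. By Lemma \ref{geom}(i) with $A=400(k+1)$,
\begin{equation}\label{cap}
\mu(V>v+\phi_i)\le C\sum_{k\ge0}\e^{-v-k}\e^{k/2}\vol\Omega_i(v)\le C_0\e^{-v}\vol\Omega_i(v).
\end{equation}
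By \eqref{hesscomp}, Lemma \ref{tail} applies to $\phi=\min_{i\le j}(v_i+\phi_i)$. By \eqref{vi} and \eqref{cap}, $\nu(V>\phi)\le(2+64C_0)P$. Letting $j\to\infty$, we get
\begin{equation}\label{T}
\sum_i\int\min\{(V-v_i)_+,\delta\}^2\,\vd\sigma_i\le C_2(S^2+P).
\end{equation}

Next take $v=v_i-D+\log(2C_0)\le v_i$ in \eqref{cap}. The right side is then at most $1/2$, so some point $z$ satisfies $V(z)\le v+\rho(y_i,z)$. The first bound of Lemma \ref{geom}(ii) gives $v\ge V(o)-\rho_o(y_i)-C/K$. The second bound then gives
\begin{equation}\label{steep}
V-v_i\le\frac{C_3(1+\delta^2)-C_1}K\quad\text{on }B_i .
\end{equation}
Fix $C_1\ge C_3(1+2C_2)$, so that $\delta^2\ge2C_2$ on $B_i\cap\{V\ge v_i\}$. We split the indices into three classes.
\begin{enumerate}[1.]
\item Indices with $v_i\le V(y_i)-\sqrt{2C_2}$. The integrand in \eqref{T} is then at least $2C_2$ on $B_i$. So these indices contribute at most $(S^2+P)/2$ to $P=\sum P_i$.
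\item Other indices for which $B_i$ meets $\{w_\Lambda\le1/8\}$. Here $V\le v_i+C$ on $\Omega_i(v_i)$, so $P_i\le C\Lambda\mu(B(x_i,\frac1{50}))$. This ball lies in $\{w_\Lambda\le1/4\}$, because $w_\Lambda$ is $3$-Lipschitz. By Lemma \ref{levels} and $K\log\Lambda=C_1$, these indices contribute at most $CS^2$.
\item The remaining indices. They contribute at most $\nu(w_\Lambda>1/8,\ h\ge32\Lambda)\le CS^2$.
\end{enumerate}
Hence $P\le CS^2$. By \eqref{steep}, $(V-v_i)_+\le CK^{-1}\big(1+\min\{(V-v_i)_+,\delta\}^2\big)$ on $B_i$. The second claim now follows from \eqref{T}.
\end{proof}

\begin{lemma}\label{ent}
We have
\[
\int_{\{h>128\Lambda\}}h\log h\,\vd\mu\le CS^2\Big[\log\Big(1+\frac I{S^2}\Big)+\frac1K\Big].
\]
\end{lemma}

\begin{proof}
Assume $I<\infty$. The numbers $I_i=4\int|\nabla(\chi_iu)|^2\,\vd\mu$ satisfy $\sum I_i\le C(I+P)$. On each ball we follow the transport proof of the log-Sobolev inequality \cite{Co}.

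By \eqref{vi}, the measure $\sigma_i'=\Lambda\e^{-v_i}\vol|_{\Omega_i(v_i)}$ has mass $P_i$. By \cite{CMS}, the optimal map from $\sigma_i$ to $\sigma_i'$ is $\mathsf T=\exp(-\nabla\varphi)$ with $\varphi$ semiconcave, and the change of variables formula holds $\sigma_i$-a.e. Its differential is the product of $\vd\exp$ and the nonnegative matrix $\Hess(\frac12\rho(\cdot,\mathsf Tx)^2-\varphi)$. Here $|\nabla\varphi|\le1$. By the arithmetic--geometric mean inequality,
\[
\log\mathsf h_i=D+V-v_i+\log\det\vd\mathsf T\le D+1+V-v_i+n\log(2-\Delta\varphi/n),
\]
where $\Delta\varphi$ is the pointwise Laplacian.

The pointwise Laplacian dominates the distributional one. Moreover, \eqref{Vconv} gives $-\langle\nabla V,\nabla\varphi\rangle\le(v_i-V)_++2$. Integration by parts therefore yields
\[
\int(2-\Delta\varphi/n)\,\vd\sigma_i\le4P_i+\sqrt{I_iP_i}+\int(v_i-V)_+\,\vd\sigma_i .
\]
By Jensen's inequality and $n\log(1+a)\le a+C$,
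\[
\int\mathsf h_i\log\mathsf h_i\,\vd\mu\le(D+C)P_i+\int(V-v_i)_+\,\vd\sigma_i+\frac n2P_i\log\Big(1+\frac{I_i}{P_i}\Big).
\]
Bounded overlap gives $u^2\log u^2\le\sum\mathsf h_i\log\mathsf h_i+Cu^2$. Sum over $i$, using concavity of the logarithm, Lemma \ref{top}, and the monotonicity of $P\log(1+I/P)$ in $P$. This bounds $\int u^2\log u^2\,\vd\mu$ by the right side of the claim.

The negative part of $u^2\log u^2$ has integral at most $\mu(u>0)\le CS^2$. Finally, $h\log h\le8u^2\log u^2$ on $\{h>128\Lambda\}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first treat the bounded values of $h$. Since $w_2$ and $1/h_2$ are bounded, \eqref{level} with $\lambda=2$ gives $\|w_2-1/h_2\|_{L^2(\mu)}\le CS$. The Poincar\'e inequality for $w_2$ then gives $\operatorname{Var}_\mu(1/h_2)\le CS^2/K$. The same bound holds for $\min\{h,h_*\}$, which is a $C$-Lipschitz function of $1/h_2$.

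The mean of $\min\{h,h_*\}$ differs from $1$ by at most $\nu(h>h_*)$. By \eqref{middle} and Lemma \ref{top}, this is at most $\min\{1,CS^2/K^2\}$. Let $\Phi(s)=s\log s-s+1$, so that $0\le\Phi(s)\le(s-1)^2$. Using \eqref{middle} once more, we arrive at
\begin{equation}\label{low}
\int_{\{h\le128\Lambda\}}\Phi(h)\,\vd\mu\le CS^2/K^2 .
\end{equation}

\begin{proof}[Proof of \eqref{HSI}]
By \eqref{low} and Lemma \ref{ent}, $H\le CS^2[\log(1+I/S^2)+K^{-2}]$. Undoing the normalization, we get
\[
H\le CS^2\Big[\log\Big(1+\frac I{KS^2}\Big)+1+\frac{\kappa^2}{K^2}\Big].
\]
If $I\ge KS^2$, the term $1$ is absorbed by the logarithm. If $I<KS^2$, then \eqref{LS} already gives $H\le I/(2K)\le S^2\log(1+I/(KS^2))$.
\end{proof}

\begin{proof}[Proof of \eqref{WS}]
In the normalized setting, let $a=h-u^2$, let $b$ be the $\mu$-density of $\sum\sigma_i'$, and put $\nu'=(a+b)\mu$. The supports of $\sigma_i$ and $\sigma_i'$ lie in a common set of diameter less than $1$. Hence $\W_2(\nu,\nu')^2\le P\le CS^2$.

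The $\mu$-density of $\sigma_i'$ is at most $\Lambda\exp(1+(V(y_i)-v_i)_+)$. By bounded overlap and Lemma \ref{top}, $\int b\log(\e+b)\,\vd\mu\le CS^2/K$.

On $\{u=0\}$ we have $a=h\le32\Lambda$. On $\{u>0\}$ we have $1\le a\le h$ and $a^2\le128\Lambda h$, so
\[
\Phi(a)\le aD+a^2/\Lambda\le(D+128)h.
\]
Moreover, $\nu(u>0)\le2P+64\Lambda\mu(u>0)\le CS^2$.

The elementary bound $\Phi(a+b)\le C\Phi(a)+Cb\log(\e+b)$ and \eqref{low} now show that $\nu'$ has relative entropy at most $CS^2/K^2$. By \eqref{LS} and the triangle inequality, $K\W_2(\nu,\mu)^2\le CS^2/K^2$. Undoing the normalization gives \eqref{WS}.
\end{proof}

\section{Examples}

\subsection{The lower curvature bound}

\begin{proof}[Proof of Theorem \ref{counter}\,{\rm(i)}]
Fix $K'>K$ and a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For large $a$ put $k(r)=\kappa\chi(r-a)$. Equip $\R^n$ with the metric $\vd r^2+\varphi(r)^2\,\vd\omega^2$ and a radial potential $V$, where
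\[
\varphi''=k\varphi,\quad\varphi(0)=0,\quad\varphi'(0)=1,\qquad V''=K'+(n-1)k,\quad V'(0)=0 .
\]
The value $V(0)$ normalizes $\mu$ and stays bounded as $a\to\infty$. Since $0\le\varphi'^2-1\le k\varphi^2$, the sectional curvatures lie in $[-k,0]$.

Let $z=\varphi'/\varphi$. Then $z\ge1/r$, and $z(r)\ge z_0(r-a)$ for $r\ge a$, where $z_0'=\kappa\chi-z_0^2$ and $z_0(0)=0$. The function $z_0$ increases to $\sqrt\kappa$. The eigenvalues of $\Hess V$ are $V''$ and $V'z\ge K'rz$. Hence $\Ric_V\ge K$ wherever $(n-1)k\le K'-K$. Elsewhere $r\ge a$, and $z$ has a positive lower bound independent of $a$. So $\Ric_V\ge K$ everywhere when $a$ is large.

Fix $b>0$ and $\psi\in C_0^\infty(0,1)$ with $\int\psi^2=1$. Let $\nu$ be the rotation invariant measure under which $r$ has density $\psi(r-a-b)^2$. As $a\to\infty$, on its support we have
\[
V=K'a^2/2+O(a),\qquad V'=K'a+O(1),\qquad \log\varphi=O(\log a),\qquad z=O(1).
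\]
Therefore $H\sim K'a^2/2$ and $I\sim K'^2a^2$.

Let $\pi$ be the orthogonal projection onto the tangent spaces of the spheres $\{r=\text{const}\}$. Then $\langle\pi,\Hess F\rangle$ is the sum of $(n-1)z\,\partial_rF$ and the intrinsic Laplacian of $F$ on the sphere, and the latter has mean zero. Hence $\tau=V'\pi/((n-1)z)$ is a Stein kernel of $\nu$, and
\[
S^2\le(1+o(1))\frac{K'^2a^2}{(n-1)z_0(b)^2}.
\]
It remains to choose $K'$ close to $K$, then $b$ large, then $a$ large.
\end{proof}

\subsection{The upper curvature bound}

\begin{proof}[Proof of Theorem \ref{counter}\,{\rm(ii)}]
Let $t>0$ be small. On the unit sphere choose a maximal disjoint family of discs $\{|z_i|\le t\}$, where $z_i$ is the stereographic coordinate at the centre. There are at most $Ct^{-2}$ of them, and the discs $D_i=\{|z_i|\le3t\}$ cover the sphere with bounded overlap. Let $\chi$ be a smooth cutoff with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Multiply the round metric by $\e^{2u}$, where
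\[
u=-t^3\sum_i\chi(|z_i|/t)\log(|z_i|^2+t^{10}).
\]
Then $u\to0$ uniformly as $t\to0$. The function $u$ is superharmonic on the discs $\{|z_i|\le t/2\}$, and $|\Delta u|\le Ct\log(1/t)$ elsewhere. So the Gauss curvature is at least $1/2$ for small $t$. A fixed rescaling makes it at least $1$, and we ignore this rescaling below. Let $\mu$ be the normalized area.

For $t^5\le s\le2t^5$, the total curvature of $\{|z_i|\le s\}$ is comparable to $t^3$. Parallel transport around its boundary is a rotation by this angle. Hence every vector field $X$ satisfies $|X|\le Ct^{-3}\oint|\nabla X|$ on that circle. It follows that the mean of $|X|^2$ over $A_i=\{t^5\le|z_i|\le2t^5\}$ is at most $Ct^{-6}\int_{A_i}|\nabla X|^2\,\vd\mu$.

In dimension two, the means of a function over $A_i$ and over $D_i$ differ by at most $C\sqrt{\log(1/t)}$ times the $L^2(D_i)$ norm of its gradient. Apply this and the Poincar\'e inequality on $D_i$ to $|X|$, and sum over $i$:
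\begin{equation}\label{hardy}
\int|X|^2\,\vd\mu\le Ct^2\log(1/t)\int|\nabla X|^2\,\vd\mu+Ct^{-4}\sum_i\int_{A_i}|\nabla X|^2\,\vd\mu .
\end{equation}

Let $x_3$ be the height function, and let $\nu$ be proportional to $(p_0+p_1)\mu$, where
\[
p_0=2+x_3,\qquad p_1=t^{-6}\sum_i\chi\big(|z_i|/(4t^5)\big)^2 .
\]
Then $p_1=t^{-6}$ on each $A_i$, $\int p_1\,\vd\mu\le Ct^2$ and $I\le Ct^{-8}$. For smooth $F$, integrate by parts in the term with $p_0$, and use the Cauchy--Schwarz inequality in the term with $p_1$. By \eqref{hardy} with $X=\nabla F$,
\[
\Big|\int\Delta F\,\vd\nu\Big|\le C\|\nabla F\|_{L^2(\mu)}+Ct\|\Hess F\|_{L^2(\nu)}\le Ct\sqrt{\log(1/t)}\,\|\Hess F\|_{L^2(\nu)} .
\]
Thus $S^2\le Ct^2\log(1/t)$, and $S^2\log(1+I/S^2)\to0$ as $t\to0$. On the other hand, $\int x_3\,\vd(\nu-\mu)\to1/6$. Since $x_3$ is bounded and uniformly Lipschitz, $\W_2(\nu,\mu)$ and the total variation distance stay bounded away from zero. By Pinsker's inequality, so does $H$.
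\end{proof}

\end{document}
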